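# The logarithmic Cartier transform for singular schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the logarithmic Cartier transform to arbitrary morphisms of fine logarithmic schemes. Let $\mathfrak S$ be a fine logarithmic $p$-adic formal scheme, $X$ any fine logarithmic scheme over its special fiber, and $X\to X'$ the exact relative Frobenius. For every $n\ge1$, we prove that crystals modulo $p^n$ on the Oyama site of $X$ are equivalent to crystals of indexed modules on the Oyama site of $X'$. For $n=1$ and $X$ log smooth of Cartier type over a log flat base, this is a theorem of Fersi. We also show that the non-indexed transform is always fully faithful and preserves cohomology. We determine its essential image and decide exactly when it is an equivalence. Finally, we describe the Higgs side for singular schemes by means of the intrinsic normal cone.

## 1. Introduction

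**1.1.** The aim of this paper is to remove the smoothness assumption from the logarithmic Cartier transform. For a smooth scheme in characteristic $p$ with a lifting modulo $p^2$, Ogus and Vologodsky [OV] constructed an equivalence between suitably nilpotent connections and Higgs modules. Oyama [Oy] recast it as an equivalence between crystals on two sites, a form that needs no lifting. Shiho [Sh] lifted the local transform modulo $p^n$, and Xu [Xu1] the global one.

On logarithmic schemes, residues obstruct Cartier descent. Lorenzon [Lo] overcame this with indexed algebras, which Schepler [Sc] and Ohkawa [Oh] used to build indexed Cartier transforms. Fersi [F] (see also [F1]–[F3]) introduced logarithmic Oyama sites for a scheme $X$ over the special fiber $S$ of a formal scheme $\mathfrak S$. His main theorem is an equivalence of indexed crystals modulo $p$ under the following hypothesis, where $k$ is a perfect field:

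> $(*)$ $\mathfrak S$ is fs, log flat and locally of finite type over $W(k)$, and $X$ is fs, log smooth and of Cartier type over $S$.

For $\mathfrak S=\operatorname{Spf}W(k)$, he also proves that the non-indexed functor is fully faithful on quasi-coherent crystals, and he leaves its essential surjectivity undecided. In [F4] he obtains a local indexed equivalence modulo $p^n$, for log smooth schemes with a lifting of Frobenius. Barz [Ba] and Terentiuk [Te] treat normal crossings divisors with stacks and parabolic sheaves. Terentiuk's results in characteristic $p$ also cover quasi-syntomic morphisms.

We show that no part of $(*)$ is needed.

**1.2.** Here is a precise account. Let $\mathfrak S$ be any fine logarithmic $p$-adic formal scheme, $X\to S$ any morphism of fine logarithmic schemes, and $n\ge1$. In section 3 we define sites $\mathcal E'=\mathcal E(X'/\mathfrak S)$ and $\underline{\mathcal E}=\underline{\mathcal E}(X/\mathfrak S)$, their categories $\mathcal C'$ and $\underline{\mathcal C}$ of crystals modulo $p^n$, and a functor
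$$C^*:\mathcal C'\to\underline{\mathcal C}.$$
Crystals are not assumed to be quasi-coherent. As in [Oy], the objects of our sites are flat over $\mathbb Z_p$. In [F] they are required to be log flat over $\mathfrak S$, which is too restrictive for singular $X$. Under $(*)$ the two conventions give the same crystals (6.4).

The logarithmic structure defines a crystal $\mathfrak A$ of $\overline{\mathcal M}{}_X^{gp}$-indexed algebras on $\underline{\mathcal E}$. We construct a right adjoint $C_*$ of $C^*$ and set $\mathfrak B=C_*\mathfrak A$.

**Theorem 1.3** (6.3). *For all $\mathfrak S$, $X$ and $n$, the functor $E'\mapsto\mathfrak A\circledast_{C^*\mathfrak B}C^*E'$ is an equivalence*
$$\{\text{crystals of indexed }\mathfrak B\text{-modules on }\mathcal E'\}\xrightarrow{\ \sim\ }\{\text{crystals of indexed }\mathfrak A\text{-modules on }\underline{\mathcal E}\}\simeq\underline{\mathcal C},$$
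*with quasi-inverse $C_*$.*

For $n=1$ and under $(*)$, this is the main theorem of [F]. In general $X$ may be non-reduced, non-saturated or not of finite type. The base may be a logarithmic point, or a ramified valuation ring with its canonical logarithmic structure.

**1.4.** We next describe the non-indexed functor. For a geometric point $\bar x$ of $X$ above $\bar s$, put
$$\Gamma_{\bar x}=\operatorname{coker}\big(\overline{\mathcal M}{}^{gp}_{S,\bar s}\to\overline{\mathcal M}{}^{gp}_{X,\bar x}\big)\otimes\mathbb F_p .$$
Let $X^\circ\subset X$ be the set of points lying in the image of some object of $\underline{\mathcal E}$. It is all of $X$ if $X$ lifts étale locally to a logarithmic formal $\mathfrak S$-scheme without $p$-torsion.

**Theorem 1.5** (5.2, 5.3, 7.5, 7.6). *For all $\mathfrak S$, $X$ and $n$:*

1. *$C^*$ is fully faithful and $C_*$ is exact.*
2. *$R\Gamma(\mathcal E',C_*E)\simeq R\Gamma(\underline{\mathcal E},E)$ for every $E\in\underline{\mathcal C}$.*
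3. *$C^*$ is an equivalence if and only if $\Gamma_{\bar x}=0$ for all $x\in X^\circ$.*

*Under $(*)$, $C^*$ is essentially surjective, on all crystals or on quasi-coherent ones, if and only if $X\to S$ is strict.*

Theorem 7.3 gives a criterion for an arbitrary crystal to lie in the essential image. It is modeled on the residue conditions of Ogus ([Og1] 1.3) and Schepler [Sc], which concern log smooth schemes in characteristic $p$.

**1.6.** In section 8 we identify what replaces Higgs modules on a singular scheme. The simplest case is the following.

**Theorem 1.7** (8.3). *Let $\mathfrak S=\operatorname{Spf}W(k)$ and $n=1$, with trivial logarithmic structures on $\mathfrak S$ and $X$. Suppose that $X'$ lifts to a closed formal subscheme of a smooth formal $W(k)$-scheme, and that all infinitesimal neighborhoods of this subscheme are flat over $W(k)$. Then quasi-coherent crystals on $\underline{\mathcal E}$ are equivalent to quasi-coherent modules on the intrinsic normal cone of $X'$.*

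By generic flatness, the hypothesis holds for almost all reductions of any quasi-projective scheme over a number field.

**1.8.** For singular $X$, the universal objects of the sites are dilatations. Pulling them back along a toric lifting of Frobenius can create $p$-torsion. Accordingly $\mathfrak B$ need not come from an algebra on $X'$, as it does in [F] (8.4).

We use neither log flat descent nor the Azumaya property. Locally, we write the two categories of crystals as categories of equivariant modules, under two groups that differ by a diagonalizable kernel. The functor $C_*$ is then the degree zero part for the resulting grading.

Several ingredients have earlier sources. Descent along $p$th roots of ordinary coordinates is the argument of Oyama and Xu, which Xu [Xu2] applied to convergent topoi of singular schemes. The toric grading appears in Kato's proof of the Cartier isomorphism ([Ka] 4.12), in [Lo] and [F4], and in the theory of parabolic sheaves [BV]. The last step of 6.3 is the easy case of Dade's theorem on strongly graded rings [Da]. All our statements concern Oyama sites; we make no comparison with the crystalline site of a singular scheme.

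## 2. Notations and conventions

**2.1.** We fix a prime $p$, an integer $n\ge1$ and a universe. Formal schemes are $p$-adic but not necessarily Noetherian. We call one *flat* if it has no $p$-torsion. The special fiber of $\mathfrak T$ is written $T$.

A *test ring* is a $p$-adically complete and separated ring without $p$-torsion. If $A$ has no $p$-torsion, its completion $\widehat A$ is a test ring and $\widehat A/p^m=A/p^m$ for all $m$.

**2.2.** Logarithmic structures are fine and defined on étale sites. We write $\mathcal M$ multiplicatively, and $\overline{\mathcal M}$ and charts additively. The basis element of $\mathbb Z[Q]$ attached to $q\in Q$ is $t^q$. An étale scheme over a logarithmic scheme carries the induced structure. Throughout, $\mathfrak S$ and $X\to S$ are as in 1.2.

**2.3.** Let $X''$ be the base change of $X$ by the Frobenius of $S$, in fine logarithmic schemes. We recall the exact relative Frobenius $F:X\to X'$ ([Ka] 4.10, [F] §3). Given a chart $\theta:P\to Q$ of $X\to S$, put $Q''=(Q\oplus_{P,p}P)^{int}$, and let $Q'$ be the inverse image of $Q$ under
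$$Q''^{gp}\to Q^{gp},\qquad (a,b)\mapsto pa+\theta(b).$$
Then $X'=X''\otimes_{\mathbb Z[Q'']}\mathbb Z[Q']$, with chart $Q'$.

Thus $X'\to X''$ is a monomorphism of fine logarithmic schemes. A morphism $T\to X''$ factors through it if and only if, locally, $Q''^{gp}\to\overline{\mathcal M}{}^{gp}_T$ sends $Q'$ into $\overline{\mathcal M}_T$.

The morphism $F$ is a universal homeomorphism. We identify the étale sites of $X$ and $X'$ by $U\mapsto U'$.

**2.4.** For a logarithmic scheme $T$ of characteristic $p$, let $\underline T\subset T$ be the strict closed subscheme defined by the functions whose $p$th power is zero. The Frobenius of $T$ factors through a morphism $G_T:T\to\underline T$. The schemes $T$ and $\underline T$ have the same étale site and the same sheaf $\overline{\mathcal M}$. One is affine if and only if the other is ([SP] Tag 06AD).

## 3. Logarithmic Oyama topoi

**Definition 3.1.** Let $Z$ be a fine logarithmic scheme over $S$. An object of $\mathcal E(Z/\mathfrak S)$ (resp. $\underline{\mathcal E}(Z/\mathfrak S)$) consists of

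- an étale $Z$-scheme $U$,
- a flat fine logarithmic formal scheme $\mathfrak T$ over $\mathfrak S$,
- an affine $S$-morphism $u:T\to U$ (resp. $u:\underline T\to U$).

Morphisms are compatible pairs of an $\mathfrak S$-morphism and a $Z$-morphism. We often write $\mathfrak T$ for $(U,\mathfrak T,u)$.

**3.2.** For $V$ étale over $U$, let $\mathfrak T_V$ be the étale formal $\mathfrak T$-scheme lifting the pullback of $V$ by $u$. It gives an object $(V,\mathfrak T_V)$. The topology is generated by the families $(\mathfrak T_{V_i}\to\mathfrak T)$ for which $(V_i\to U)$ is an étale covering.

A sheaf $E$ has a *value* $E_{\mathfrak T}:V\mapsto E(V,\mathfrak T_V)$ on each object. This is a sheaf on $U_{\text{ét}}$, and $E\mapsto E_{\mathfrak T}$ is exact. There is a morphism of topoi $w$ to $Z_{\text{ét}}$, given by $(w^{-1}\mathcal F)(U,\mathfrak T,u)=\mathcal F(U)$.

**Definition 3.3.** Let $\mathcal O_n$ be the sheaf of rings $\mathfrak T\mapsto\Gamma(\mathfrak T,\mathcal O/p^n)$. A *crystal* is an $\mathcal O_n$-module $E$ such that, for every morphism $\mathfrak T_1\to\mathfrak T_2$ above $g:U_1\to U_2$, the map
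$$\mathcal O_{n,\mathfrak T_1}\otimes_{g^{-1}\mathcal O_{n,\mathfrak T_2}}g^{-1}E_{\mathfrak T_2}\to E_{\mathfrak T_1}$$
is bijective. It is *quasi-coherent* if every $E_{\mathfrak T}$ is the direct image of a quasi-coherent module on the reduction of $\mathfrak T$ modulo $p^n$.

Crystals form a stack on $Z_{\text{ét}}$. The next lemma is the usual Čech–Alexander formalism.

**Lemma 3.4.** *Let $(Z,\mathfrak V,v)$ be an object of one of these sites. Suppose that it receives a morphism from every object with $U$ affine, and that its $(r+1)$-fold products $\mathfrak V(r)$ exist.*

1. *The functor $E\mapsto E_{\mathfrak V}$ identifies crystals with $\mathcal O_{n,\mathfrak V}$-modules equipped with a stratification relative to the groupoid $\mathfrak V(1)$.*
2. *$Rw_*E$ is represented by the complex $E_{\mathfrak V(\bullet)}$.*

*Proof.* Given a stratified module and an object with $U$ affine, pull the module back along any morphism to $\mathfrak V$. The stratification gives transitive isomorphisms between the different choices. These values glue to a crystal, and this construction is quasi-inverse to evaluation.

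For (2), note that $\mathfrak V$ covers the final sheaf. The product $\mathfrak V(r)\times w^{-1}(V)$ is represented by $\mathfrak V(r)_V$. Hence the direct image to $Z_{\text{ét}}$ from the topos localized at $\mathfrak V(r)$ is evaluation at $\mathfrak V(r)$, which is exact. Cohomological descent gives the result. ∎

**3.5.** Let $(U,\mathfrak T,u)$ be an object of $\underline{\mathcal E}=\underline{\mathcal E}(X/\mathfrak S)$. The morphisms $u\circ G_T$ and $T\to S$ define a morphism $T\to U''$. Its restriction to $\underline T$ factors through $U'$, by $F\circ u$. The criterion of 2.3 only involves $\overline{\mathcal M}_T=\overline{\mathcal M}_{\underline T}$, so we obtain $\Delta_u:T\to U'$. This morphism extends $F\circ u$ and is therefore affine. As in ([F] §18), we get a functor
$$\rho:\underline{\mathcal E}\to\mathcal E'=\mathcal E(X'/\mathfrak S),\qquad (U,\mathfrak T,u)\mapsto(U',\mathfrak T,\Delta_u).$$

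Since $\rho(\mathfrak T_V)=\rho(\mathfrak T)_{V'}$, the functor $\rho$ is continuous and cocontinuous. It defines a morphism of topoi over $X_{\text{ét}}$, whose inverse image is given by $(C^*E')_{\mathfrak T}=E'_{\rho(\mathfrak T)}$. This restricts to a tensor functor $C^*:\mathcal C'\to\underline{\mathcal C}$, which preserves quasi-coherence. We write $w'$ and $\underline w$ for the two projections to $X_{\text{ét}}$.

## 4. Dilatations and groupoids

**4.1.** A *presentation* of $X$ consists of the following data. The base is $\mathfrak S=\operatorname{Spf}R$, with a chart $P$. We are given a morphism of fine monoids $P\to Q$ such that $P^{gp}\to Q^{gp}$ is injective and its cokernel $L$ has no $p$-torsion. Finally
$$X=\operatorname{Spec}(\widetilde\Pi/I),\qquad \widetilde\Pi=\big(R\otimes_{\mathbb Z[P]}\mathbb Z[Q]\big)[x_j]_{j\in J},$$
with chart $Q$. Here $J$ is any set and $I$ is any ideal containing $p$.

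Presentations exist étale locally. Indeed, if $X\to S$ factors through an étale $S$-scheme, localizing $\mathfrak S$ accordingly changes neither $X'$ nor the sites. So we may assume that $X$ and $\mathfrak S$ are affine and that there is a chart $P\to Q$. Choose a surjection $P^{gp}\oplus\mathbb Z^d\to Q^{gp}$ extending $P^{gp}\to Q^{gp}$, and replace $Q$ by its inverse image. This is a fine chart of the same logarithmic structure, with $L=\mathbb Z^d$. Then choose algebra generators $x_j$.

In the rest of this section we fix a presentation.

**4.2.** Put $\Gamma=L/pL$, and write $[q]\in\Gamma$ for the class of $q\in Q^{gp}$. Since $L$ has no $p$-torsion, $Q''^{gp}\to Q^{gp}$ is injective. It identifies $Q'$ with $\{q\in Q:[q]=0\}$, and $Q'^{gp}/P^{gp}$ with $pL$. Set $x'_j=x_j^p$ and
$$\Pi'=\big(R\otimes_{\mathbb Z[P]}\mathbb Z[Q']\big)[x'_j]\ \subset\ \Pi=\big(R\otimes_{\mathbb Z[P]}\mathbb Z[Q]\big)[x'_j]\ \subset\ \widetilde\Pi.$$
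The ring $\Pi$ is $\Gamma$-graded, with $t^q$ of degree $[q]$ and $\Pi_0=\Pi'$.

The $p$th power map of $\widetilde\Pi/p$ takes values in $\Pi'/p$. Let $I'\subset\Pi'$ be the ideal containing $p$ whose reduction is generated by the $p$th powers of the elements of $I$. By 2.3, $X'=\operatorname{Spec}(\Pi'/I')$ with chart $Q'$. The morphism $F$ is induced by the inclusions, and the projection $X'\to X$ by $f\mapsto f^p$ and $q\mapsto pq$.

Consider the dilatations
$$D'=\Pi'[I'/p],\qquad D=\Pi[I'/p],\qquad \widetilde D=\widetilde\Pi[I'/p].$$
They are formed inside $\Pi'[1/p]$, $\Pi[1/p]$ and $\widetilde\Pi[1/p]$, so they have no $p$-torsion. As $I'$ has degree zero, $D$ is $\Gamma$-graded, and
$$D_0=D',\qquad D_\gamma=\sum_{q\in Q,\ [q]=\gamma}D't^q. \tag{4.2.1}$$
In other words, $D$ is the quotient of $D'\otimes_{\mathbb Z[Q']}\mathbb Z[Q]$ by its $p$-power torsion.

Since $\widetilde\Pi$ is free over $\Pi$, we have $\widetilde D=D\otimes_\Pi\widetilde\Pi$. Thus $\widetilde D$ is obtained from $D$ by adjoining a $p$th root of each $x_j'$. It is a free $D$-module with a basis containing $1$.

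Let $\mathfrak D'$, $\mathfrak D$ and $\widetilde{\mathfrak D}$ be the formal spectra of the completions of these rings. With the chart $Q'$, $\mathfrak D'$ is an object of $\mathcal E'$. With the chart $Q$, $\widetilde{\mathfrak D}$ is an object of $\underline{\mathcal E}$, because $f^p\in p\widetilde D$ for $f\in I$. The inclusions define a morphism
$$\rho(\widetilde{\mathfrak D})\to\mathfrak D' \tag{4.2.2}$$
of $\mathcal E'$. To see this, we must compare two $S$-morphisms $\operatorname{Spec}(\widetilde D/p)\to X'$. By 2.3 it suffices to compare their projections to $X$, and both are given by $f\mapsto f^p$ and $q\mapsto pq$.

**4.3.** For a test ring $A$, consider the groups
$$\mathbf N(A)=\{a\in A: a^p\in pA\},\qquad G(A)=1+\mathbf N(A),\qquad G'(A)=1+pA.$$
These functors are represented by the completions of
$$\mathbb Z_p[a,b]/(a^p-pb),\qquad \mathbb Z_p[g,v]/(g^p-1-pv),\qquad \mathbb Z_p[v],$$
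which are free $\mathbb Z_p$-modules. By Hensel's lemma, $G(A)$ and $G'(A)$ are uniquely divisible by every integer prime to $p$. Define commutative flat affine formal groups
$$\widetilde H=\operatorname{Hom}(L,G)\times\mathbf N^J,\qquad H=\operatorname{Hom}(L,G)\times\mathbb G_a^J,\qquad H'=\operatorname{Hom}(pL,G')\times\mathbb G_a^J.$$
We write $\mathcal O(\widetilde H)$, $\mathcal O(H)$ and $\mathcal O(H')$ for their coordinate rings modulo $p^n$.

Restriction to $pL$ defines $H\to H'$. In a basis of $L$ modulo torsion, it is the $p$th power map $G\to G'$ on each multiplicative factor. Hence its kernel is the diagonalizable group $\boldsymbol\mu=\operatorname{Hom}(\Gamma,\mathbb G_m)$, and the displayed coordinate rings show that
$$\mathcal O(H)^{\boldsymbol\mu}=\mathcal O(H'). \tag{4.3.1}$$

**Proposition 4.4.** *Let $(U,\mathfrak T,u)$ be an object of $\underline{\mathcal E}$ (resp. $\mathcal E'$) with $U$ affine, and write $\mathfrak T=\operatorname{Spf}A$. Its morphisms to $\widetilde{\mathfrak D}$ (resp. $\mathfrak D'$) form a nonempty torsor under $\widetilde H(A)$ (resp. $H'(A)$). Consequently 3.4 applies, with*
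$$\widetilde{\mathfrak D}(r)=\widetilde{\mathfrak D}\times\widetilde H^r,\qquad \mathfrak D'(r)=\mathfrak D'\times H'^r,$$
*both strict over the first factor.*

*Proof.* We treat $\underline{\mathcal E}$ first. The sequence
$$1\to G(A)\to\Gamma(\mathfrak T,\mathcal M^{gp}_{\mathfrak T})\to\Gamma(\underline T,\mathcal M^{gp}_{\underline T})\to1$$
is exact. Only surjectivity needs an argument. Let $m$ be a section on the right. The liftings to $\mathcal M^{gp}_{\mathfrak T}$ of its class in $\overline{\mathcal M}{}^{gp}$ form an $\mathcal O_{\mathfrak T}^*$-torsor. The section $m$ trivializes the associated line bundle on $\underline T$, and this trivialization lifts because $\mathfrak T$ is affine.

We claim that a morphism $\mathfrak T\to\widetilde{\mathfrak D}$ amounts to the following:

- a homomorphism $\tau:Q^{gp}\to\Gamma(\mathfrak T,\mathcal M^{gp}_{\mathfrak T})$ that extends the given one on $P^{gp}$ and lifts the one defined by $u$;
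- liftings $y_j\in A$ of the functions $u^*x_j$.

A morphism clearly gives such data. Conversely, $\tau$ sends $Q$ into $\mathcal M_{\mathfrak T}$, as this can be tested in $\overline{\mathcal M}{}^{gp}$. So the data define an $R$-algebra map $\varphi:\widetilde\Pi\to A$ with $\varphi(I)\subset\mathbf N(A)$. Then $\varphi(I')\subset pA$, and $\varphi$ extends uniquely to the completion of $\widetilde D$. This proves the claim.

The obstruction to the existence of $\tau$ lies in $\operatorname{Ext}^1(L,G(A))$. This group vanishes, since the torsion of $L$ has order prime to $p$. The choices of $\tau$ form a torsor under $\operatorname{Hom}(L,G(A))$, and those of $(y_j)$ a torsor under $\mathbf N(A)^J$.

For $\mathcal E'$, the same proof applies with $T$, $Q'$, $x_j'$ and $pA$ in place of $\underline T$, $Q$, $x_j$ and $\mathbf N(A)$. Here $(c_j)\in\mathbb G_a^J(A)$ acts by adding $pc_j$ to the lifting of $x_j'$. The formulas for the products follow, because morphisms can be defined locally on $U$. ∎

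**4.5.** The group $H$ acts on the formal scheme $\mathfrak D$. A point of $\mathfrak D$ in a test ring $A$ is a ring map $\varphi:\Pi\to A$ with $\varphi(I')\subset pA$. For $h=(\chi,(c_j))\in H(A)$, let $h\varphi$ agree with $\varphi$ on $R$ and set
$$(h\varphi)(t^q)=\chi(q)\varphi(t^q),\qquad (h\varphi)(x_j')=\varphi(x'_j)+pc_j .$$
On $\Pi'$ we have $h\varphi\equiv\varphi \bmod p$, so $h\varphi$ is again a point. This defines the action, by Yoneda's lemma for test rings. The map $\mathfrak D\to\mathfrak D'$ is equivariant, and $\boldsymbol\mu$ acts through the grading (4.2.1).

The same congruence shows that $\operatorname{Spec}(D/p)\to X'$ is $H$-invariant. Hence the action lifts uniquely to the localization $\mathfrak D_V$, for every étale $X$-scheme $V$. Define sheaves of rings on $X_{\text{ét}}$ by
$$\mathscr D'=\mathcal O_{n,\mathfrak D'},\qquad \mathscr D=D\otimes_{D'}\mathscr D',\qquad \widetilde{\mathscr D}=\widetilde D\otimes_{D'}\mathscr D'=\mathcal O_{n,\widetilde{\mathfrak D}}.$$
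We obtain a coaction $\mathscr D\to\mathscr D\otimes\mathcal O(H)$. An *$H$-equivariant $\mathscr D$-module* is a sheaf of $\mathscr D$-modules $M$ with a compatible coaction $M\to M\otimes\mathcal O(H)$. We define $H'$-equivariant $\mathscr D'$-modules in the same way.

**Proposition 4.6.** *There are tensor equivalences*
$$\mathcal C'\simeq\{H'\text{-equivariant }\mathscr D'\text{-modules}\},\qquad \underline{\mathcal C}\simeq\{H\text{-equivariant }\mathscr D\text{-modules}\},$$
*under which $C^*$ becomes $M'\mapsto\mathscr D\otimes_{\mathscr D'}M'$. They match quasi-coherent objects. They hold over every étale $X$-scheme, compatibly with restriction.*

*Proof.* The first equivalence follows from 3.4 and 4.4. The same results identify $\underline{\mathcal C}$ with $\widetilde{\mathscr D}$-modules stratified relative to $\widetilde{\mathfrak D}(1)$. We claim that this groupoid is the pullback of the action groupoid of $H$ on $\mathfrak D$:
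$$\widetilde{\mathfrak D}(1)=\widetilde{\mathfrak D}\times_{\mathfrak D}(\mathfrak D\times H)\times_{\mathfrak D}\widetilde{\mathfrak D}. \tag{4.6.1}$$

As $\widetilde D$ is free over $D$, both sides are formal spectra of test rings. So it suffices to compare their points in a test ring $A$. A point of the left side is a triple $(\varphi,\chi,(a_j))$ with $a_j\in\mathbf N(A)$. Put $y_j=\varphi(x_j)+a_j$. The condition on $a_j$ means that
$$y_j^p=\varphi(x_j')+pc_j$$
for a unique $c_j\in A$. The triple therefore amounts to $\varphi$, an element $h=(\chi,(c_j))$ of $H(A)$, and an extension $x_j\mapsto y_j$ of $h(\varphi|_D)$ to $\widetilde D$. This bijection respects composition, which proves (4.6.1).

The map $\mathscr D\to\widetilde{\mathscr D}$ is faithfully flat on stalks, so descent along it is effective for all sheaves of modules. Indeed, one forms the usual equalizer and checks on stalks. Restricting a stratification to the subgroupoid $h=1$ of (4.6.1) gives a descent datum, hence a $\mathscr D$-module $M$ with
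$$E_{\widetilde{\mathfrak D}}=\widetilde{\mathscr D}\otimes_{\mathscr D}M .$$
By the cocycle condition, the stratification itself descends along the faithfully flat map $\widetilde{\mathfrak D}(1)\to\mathfrak D\times H$. It becomes an equivariant structure on $M$. Pullback is quasi-inverse to this construction, and both constructions preserve quasi-coherence.

The morphism $\rho(\widetilde{\mathfrak D}(1))\to\mathfrak D'(1)$ induced by (4.2.2) is
$$(\varphi,\chi,(a_j))\mapsto(\varphi|_{D'},\chi|_{pL},(c_j)).$$
It factors through $\mathfrak D\times H$, which gives the formula for $C^*$. Over an étale $X$-scheme $V$, the same proof applies to the localizations at $V$. ∎

## 5. Full faithfulness and cohomology

**5.1.** The groups $H$ and $H'$ are flat. So by 4.6 and gluing, $\mathcal C'$ and $\underline{\mathcal C}$ are abelian, and exactness can be tested on the equivariant modules attached to local presentations.

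Given a presentation, let $M$ be an $H$-equivariant $\mathscr D$-module. The action of $\boldsymbol\mu$ makes it a graded $\mathscr D$-module
$$M=\bigoplus_{\gamma\in\Gamma}M_\gamma .$$
Each summand is $H$-stable, because $H$ is commutative. By (4.3.1), $M_0$ is an $H'$-equivariant $\mathscr D'$-module.

**Theorem 5.2.** *For arbitrary $X$, the functor $C^*:\mathcal C'\to\underline{\mathcal C}$ is fully faithful and has an exact right adjoint $C_*$. This adjoint commutes with étale localization and preserves quasi-coherence. In a presentation, it is $M\mapsto M_0$.*

*Proof.* Work first over an étale scheme above one that has a presentation. Since $\boldsymbol\mu$ acts trivially on an $H'$-equivariant module $M'$, we have
$$\operatorname{Hom}_{H,\mathscr D}(\mathscr D\otimes_{\mathscr D'}M',M)=\operatorname{Hom}_{H',\mathscr D'}(M',M_0).$$
By (4.2.1), the unit $M'\to(\mathscr D\otimes_{\mathscr D'}M')_0$ is bijective. The functor $M\mapsto M_0$ is exact, preserves quasi-coherence and commutes with restriction.

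Right adjoints are unique up to unique isomorphism, and crystals form stacks. So these local adjoints glue, together with their units and counits. The global unit is an isomorphism, hence $C^*$ is fully faithful. ∎

**Theorem 5.3.** *For every $E\in\underline{\mathcal C}$, the composition*
$$Rw'_*(C_*E)\to R\underline w_*(C^*C_*E)\to R\underline w_*E$$
*is an isomorphism. In particular,*
$$R\Gamma(\mathcal E',C_*E)\simeq R\Gamma(\underline{\mathcal E},E),\qquad R\Gamma(\mathcal E',E')\simeq R\Gamma(\underline{\mathcal E},C^*E')\quad(E'\in\mathcal C').$$

*Proof.* We may choose a presentation and pass to stalks at a geometric point $\bar x$. Put $B=\mathscr D_{\bar x}$. For an $H$-equivariant $B$-module $M$, put $\widetilde M=\widetilde{\mathscr D}_{\bar x}\otimes_BM$. By the proof of 4.6, $M\mapsto\widetilde M$ is an equivalence onto $\widetilde H$-equivariant $\widetilde{\mathscr D}_{\bar x}$-modules.

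By 4.4, the complexes of 3.4 are Hochschild complexes. It therefore suffices to show that the maps
$$\mathrm H^i(H',M_0)\to\mathrm H^i(\widetilde H,\widetilde M)$$
induced by (4.2.2) are bijective for all such $M$. They form a morphism of $\delta$-functors in $M$. For $i=0$ it is bijective, both sides being $M^H$. So it is enough to prove that both sides are effaceable for $i>0$.

Recall that a coinduced module has no higher Hochschild cohomology ([Ja] I, §4). The coaction embeds $\widetilde M$ in the coinduced module $\widetilde M\otimes\mathcal O(\widetilde H)$. Here the ring acts through its own coaction, and the group by translation on the second factor. This effaces the right side.

Likewise $M$ embeds in $M\otimes\mathcal O(H)$. By (4.3.1), the degree zero part of the latter is the coinduced $H'$-module $M\otimes\mathcal O(H')$. This effaces the left side. ∎

## 6. The indexed Cartier transform

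**6.1.** We recall the indexed formalism ([Lo]; [F] §§9, 20). Put $\Lambda=\overline{\mathcal M}{}^{gp}_X$. An *indexed crystal* $E$ assigns to each étale $X$-scheme $U$ and each $s\in\Lambda(U)$ a crystal $E_s$ over $U$, with transitive restriction isomorphisms. An indexed algebra has compatible multiplications $E_s\otimes E_{s'}\to E_{s+s'}$, and indexed modules are defined likewise.

The stalk at $\bar x$ of a value of an indexed crystal is a $\Lambda_{\bar x}$-graded module. The indexed tensor product $\circledast$ is formed value by value. On stalks it is the ordinary tensor product of graded modules. It therefore commutes with extension of scalars and preserves crystals.

**6.2.** Let $s\in\Lambda(U)$, and let $\mathfrak T$ be an object of $\underline{\mathcal E}$ over $U$. The sections $m$ of $\mathcal M^{gp}_{\mathfrak T}$ lifting the pullback of $s$ form an $\mathcal O^*_{\mathfrak T}$-torsor. The associated line bundle has local bases $e_m$, with $e_{am}=ae_m$ for units $a$. The reductions modulo $p^n$ of these line bundles form an invertible crystal $\mathfrak A_s$. The rule $e_me_{m'}=e_{mm'}$ makes $\mathfrak A=(\mathfrak A_s)$ an indexed algebra.

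The multiplications $\mathfrak A_s\otimes\mathfrak A_{s'}\to\mathfrak A_{s+s'}$ are isomorphisms. Hence $E\mapsto(\mathfrak A_s\otimes E)_s$ identifies $\underline{\mathcal C}$ with the category of crystals of indexed $\mathfrak A$-modules.

In a presentation, an element $q\in Q^{gp}$ with image $\bar q\in\Lambda(X)$ gives a basis $e_q$ of $\mathfrak A_{\bar q}$ on $\widetilde{\mathfrak D}$. The two pullbacks of $e_q$ to $\widetilde{\mathfrak D}(1)$ differ by $\chi(q)$. So $\mathfrak A_{\bar q}$ corresponds under 4.6 to $\mathscr De_q$, with $H$ acting on $e_q$ by the character $\chi\mapsto\chi(q)$. In particular $e_q$ has degree $[q]$.

By 5.2, we can apply $C_*$ term by term to indexed crystals. Being right adjoint to a tensor functor, it respects algebra and module structures. We set
$$\mathfrak B=C_*\mathfrak A,\qquad\text{so that}\qquad (\mathfrak B_{\bar q})_{\mathfrak D'}=\mathscr D_{-[q]}\,e_q. \tag{6.2.1}$$
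The counit is a morphism of indexed algebras $C^*\mathfrak B\to\mathfrak A$.

**Theorem 6.3.** *For arbitrary $\mathfrak S$, $X$ and $n$, the functors*
$$E'\mapsto\mathfrak A\circledast_{C^*\mathfrak B}C^*E'\qquad\text{and}\qquad E\mapsto C_*E$$
*are quasi-inverse equivalences between crystals of indexed $\mathfrak B$-modules on $\mathcal E'$ and crystals of indexed $\mathfrak A$-modules on $\underline{\mathcal E}$. Both preserve quasi-coherence.*

*Proof.* The first functor is left adjoint to the second. We check that the unit and counit are isomorphisms. For this we may choose a presentation and pass to stalks at a geometric point $\bar x$.

Let $\mathbb A$ be the stalk of the indexed equivariant $\mathscr D$-algebra corresponding to $\mathfrak A$. It is a commutative ring graded by $\Lambda_{\bar x}\times\Gamma$. In this proof, subscripts refer to the $\Gamma$-grading. The stalk of $\mathfrak B$ is $\mathbb B=\mathbb A_0$. Each $e_q$ is a unit of $\mathbb A$ of degree $[q]$, and every element of $\Gamma$ has the form $[q]$.

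By 4.6, on stalks the two functors are
$$M'\mapsto\mathbb A\otimes_{\mathbb B}M'\qquad\text{and}\qquad M\mapsto M_0 .$$
The unit $M'\to(\mathbb A\otimes_{\mathbb B}M')_0$ is bijective because $\mathbb A_0=\mathbb B$. In degree $[q]$, the counit is the map
$$\mathbb Be_q\otimes_{\mathbb B}M_0\to M_{[q]},\qquad e_q\otimes m\mapsto e_qm.$$
It is bijective, with inverse $m\mapsto e_q\otimes e_{-q}m$.

For the last assertion, let $M$ be the equivariant module of the term of $E$ of index zero. Then $(C_*E)_{\bar q}$ corresponds to $M_{-[q]}e_q$. These sheaves are all quasi-coherent if and only if $M$ is. ∎

**Proposition 6.4.** *Assume $(*)$ and $n=1$. Then $\mathcal C'$, $\underline{\mathcal C}$, $\mathfrak A$ and $\mathfrak B$ agree with those of* [F]*, and 6.3 becomes the final theorem of* ([F] §21).

*Proof.* A formal scheme that is log flat over $W(k)$ is flat ([F] §7). For $T$ fs, the logarithmic scheme $\underline T$ of [F] is strict over $T$ ([F] §3). So the sites of [F] are the full subcategories of ours on which $\mathfrak T$ is fs and log flat over $\mathfrak S$.

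By the chart criterion for log smoothness ([Ka] 3.5; [Og2] IV 3.3.1), $X$ is locally étale over a scheme with a presentation in which $Q$ is fs, $J=\emptyset$ and $I=(p)$. Then $\widetilde{\mathfrak D}=\mathfrak D$ and $\mathfrak D'$ are log smooth liftings. By 4.4, their products are strict and flat over them. All these objects lie in the smaller sites, where the proof of 3.4 applies as well. Hence restriction is an equivalence on crystals. It matches the two algebras $\mathfrak A$ by construction.

In this presentation $\mathscr D=\mathcal O_X$, $\mathscr D'=\mathcal O_{X'}$ and $\omega^1_{X/S}=\mathcal O_X\otimes_{\mathbb F_p}\Gamma$. Lorenzon's connection is $\mathcal O_{X'}$-linear and sends $t^{q_1}e_q$ to $t^{q_1}e_q\otimes[q_1+q]$. Its kernel $\mathcal B_{X/S}$ is therefore the degree zero part, which is (6.2.1). The group $H'$ acts trivially on it, since $\chi(q_1+q)\equiv1\bmod p$ when $[q_1+q]=0$.

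So $\mathfrak B$ is $\mathcal B_{X/S}$ with the trivial stratification, and $C^*\mathfrak B\to\mathfrak A$ is induced by the inclusion. These are the definitions used in [F]. ∎

## 7. The essential image of the non-indexed transform

**7.1.** By 5.2, a crystal $E$ lies in the essential image of $C^*$ if and only if $C^*C_*E\to E$ is an isomorphism. This condition is étale local and passes to direct summands.

Fix a presentation. For a face $K$ of $Q$, let $\Gamma_K\subset\Gamma$ be its image. This is a subgroup, because $\Gamma$ is finite. Let $\mathfrak p_K\subset\mathscr D$ be the ideal generated by the $t^q$ with $q\notin K$. Finitely many of them suffice, since $Q$ is fine. By (4.2.1), $\mathscr D/\mathfrak p_K$ has degrees in $\Gamma_K$, meaning that its other components vanish.

**Lemma 7.2.** *Let $N$ be a $\Gamma$-graded $\mathscr D$-module with $N_0=0$. If $N/\mathfrak p_KN$ has degrees in $\Gamma_K$ for every face $K$, then $N=0$.*

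*Proof.* There are finitely many faces. We prove that $N_K=N/\mathfrak p_KN$ vanishes by induction on $K$. The case $K=Q$ is the lemma.

For each $\gamma\in\Gamma_K$ choose $q_\gamma\in K$ of class $\gamma$, and put $f=\sum_\gamma q_\gamma$. Since $N_0=0$, the element $t^{q_\gamma}$ kills the component of $N_K$ of degree $-\gamma$. Hence $t^f$ kills $N_K$.

Let $\mathfrak b$ be the product of the ideals $\mathfrak p_{K_1}$ over the faces $K_1\subsetneq K$, the empty product being the unit ideal. By induction, $N_K=\mathfrak bN_K$. The ideal $\mathfrak b$ is generated by finitely many $t^q$, with $q$ in no proper face of $K$.

If $q\notin K$, then $t^q$ kills $N_K$. If $q\in K$, then $q$ generates the face $K$. So $mq\in f+Q$ for some $m\ge1$, and $t^{mq}$ kills $N_K$. Thus a power of $\mathfrak b$ kills $N_K$, and $N_K=0$. ∎

**Theorem 7.3.** *Let $E\in\underline{\mathcal C}$ correspond to the equivariant $\mathscr D$-module $M$. Then $E$ is in the essential image of $C^*$ if and only if, for every face $K$ of $Q$, the graded sheaves*
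$$M/\mathfrak p_KM\qquad\text{and}\qquad \mathscr Tor_1^{\mathscr D}(M,\mathscr D/\mathfrak p_K)$$
*have degrees in $\Gamma_K$.*

*Proof.* Let $\varepsilon:\mathscr D\otimes_{\mathscr D'}M_0\to M$ be the counit. If it is bijective, each stalk of $M$ has a presentation by free modules generated in degree zero. The stalks of both sheaves are then graded subquotients of sums of copies of the stalk of $\mathscr D/\mathfrak p_K$. This gives the condition.

Conversely, assume the condition. The map $\varepsilon$ is bijective in degree zero. Its cokernel is a quotient of $M$, so it satisfies the hypotheses of 7.2 and vanishes. Its kernel $N$ then fits in exact sequences
$$\mathscr Tor_1^{\mathscr D}(M,\mathscr D/\mathfrak p_K)\to N/\mathfrak p_KN\to(\mathscr D/\mathfrak p_K)\otimes_{\mathscr D'}M_0 .$$
The outer terms have degrees in $\Gamma_K$. So $N=0$, again by 7.2. ∎

**7.4.** Recall $\Gamma_{\bar x}$ and $X^\circ$ from 1.4. In a presentation, let $K_x$ be the face of those $q$ for which $t^q$ is invertible at $x$. Then
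$$\Gamma_{\bar x}=\Gamma/\Gamma_{K_x}.$$
By 4.4 and the faithful flatness of $D\to\widetilde D$, the set $X^\circ$ is the image of $\operatorname{Spec}(D/p)$ in $|X'|=|X|$. A prime of $D/p$ above $x$ contains $t^q$ if and only if $q\notin K_x$, because $t^{pq}\in\Pi'$.

**Theorem 7.5.** *For arbitrary $X$, the functor $C^*$ is an equivalence if and only if $\Gamma_{\bar x}=0$ for all $x\in X^\circ$. If $\Gamma_{\bar x}\neq0$ for some $x\in X^\circ$ that is closed in $X$, then some quasi-coherent crystal is not in the essential image.*

*Proof.* Suppose that the groups $\Gamma_{\bar x}$ vanish on $X^\circ$, and work in a presentation. Let $K$ be a face with $\mathscr D/\mathfrak p_K\ne0$. Then some prime of $D/p$ contains every $t^q$ with $q\notin K$. Its image $x\in X^\circ$ satisfies $K_x\subset K$, so $\Gamma_K=\Gamma$. The condition of 7.3 therefore holds for every crystal.

Now let $x\in X^\circ$ with $\Gamma_{\bar x}\ne0$. Choose an étale morphism $j:U\to X$ such that $U$ has a presentation and exactly one point $y$ above $x$. Put $K=K_y$, and choose $q\in Q^{gp}$ with $[q]\notin\Gamma_K$. Let $\mathfrak a\subset\mathcal O_{U'}$ be the ideal of the closure of $y$. By 4.5,
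$$M=\big((\mathscr D/p)\otimes_{\mathcal O_{U'}}\mathcal O_{U'}/\mathfrak a\big)\,e_q$$
is an equivariant module. It defines a quasi-coherent crystal $E$ over $U$.

There is a prime of $D/p$ above $y$. It contains the image of $\mathfrak a$ and all the generators of $\mathfrak p_K$. So $e_q$ is nonzero in $M/\mathfrak p_KM$, and $E$ is not in the essential image by 7.3.

Form the extension by zero $j_!E$, value by value. It is a crystal over $X$, because $j_!$ commutes with pullback and with extension of scalars. Since $j$ is separated, $E$ is a direct summand of $(j_!E)|_U$. By 7.1, $j_!E$ is not in the essential image.

If $x$ is closed, then $E$ is supported on the closed point $y$, which is finite over $X$. In that case $j_!E$ is a direct image by a finite morphism, so it is quasi-coherent. ∎

**Corollary 7.6.** *Under $(*)$, the following are equivalent:*

1. *$C^*$ is essentially surjective.*
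2. *$C^*$ is essentially surjective on quasi-coherent crystals.*
3. *$X\to S$ is strict.*

*Proof.* Here $X^\circ=X$. The locus $\Gamma_{\bar x}\neq0$ is closed by 7.4. If it is nonempty, it contains a closed point, because $X$ is locally of finite type over $k$. By 5.2 and 7.5, each of (1) and (2) is therefore equivalent to the vanishing of all the $\Gamma_{\bar x}$. This vanishing is implied by (3).

Conversely, suppose that $\Gamma_{\bar x}=0$. Then $\overline{\mathcal M}_{X',\bar x}\to\overline{\mathcal M}_{X,\bar x}$ is exact and surjective on groups, hence surjective. Since $X'=X''$, we get
$$\overline{\mathcal M}_{X,\bar x}=p\,\overline{\mathcal M}_{X,\bar x}+\operatorname{im}\overline{\mathcal M}_{S,\bar s}.$$
So every irreducible element of $\overline{\mathcal M}_{X,\bar x}$ comes from $\overline{\mathcal M}_{S,\bar s}$. These elements generate, so $\overline{\mathcal M}_{S,\bar s}\to\overline{\mathcal M}_{X,\bar x}$ is surjective. It is also injective, being an integral local homomorphism of sharp fine monoids. ∎

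## 8. The Higgs side and the normal cone

**8.1.** In this section $n=1$ and $\mathfrak S$ is locally Noetherian. Let $X'\to\mathfrak Y$ be a strict closed immersion into a log smooth formal $\mathfrak S$-scheme, with ideal $\mathcal J\ni p$. Put
$$\mathbf C^1=\operatorname{Spec}\Big(\big(\textstyle\bigoplus_m\mathcal J^m/\mathcal J^{m+1}\big)\big/(\bar p-1)\Big),\qquad \mathbf T=\operatorname{Spec}\operatorname{Sym}\big(\omega^1_{\mathfrak Y/\mathfrak S}|_{X'}\big),$$
where $\bar f$ denotes the class in degree one of $f\in\mathcal J$. Thus $\mathbf C^1$ is the slice $\bar p=1$ of the normal cone of $X'$ in $\mathfrak Y$.

Let $\mathbf C$ be the normal cone of $X'$ in the special fiber $Y$. The vector group $\mathbf T$ acts on it by $\bar f\mapsto\bar f+df$. For trivial logarithmic structures, $[\mathbf C/\mathbf T]$ is the intrinsic normal cone of $X'$ over $S$ [BF].

**Theorem 8.2.** *The formula $\bar f\mapsto\bar f+df$ defines an action of $\mathbf T$ on $\mathbf C^1$. Quasi-coherent crystals on $\mathcal E'$ are equivalent to quasi-coherent modules on $[\mathbf C^1/\mathbf T]$.*

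*Suppose moreover that $\mathcal J=\mathcal I+(p)$, for an ideal $\mathcal I$ such that every $\mathcal O_{\mathfrak Y}/\mathcal I^m$ is without $p$-torsion. Then $\mathcal I$ determines a $\mathbf T$-equivariant isomorphism $\mathbf C^1\simeq\mathbf C$.*

*Proof.* Write $\mathcal O=\mathcal O_{\mathfrak Y}$. Let $\mathfrak V$ be the formal dilatation defined by $\mathcal O[\mathcal J/p]$, strict over $\mathfrak Y$. This algebra is the colimit of the $\mathcal J^m$ under multiplication by $p$, and $\mathcal J$ generates the ideal $(p)$ in it. So the special fiber of $\mathfrak V$ is $\mathbf C^1$, and $\mathfrak V$ is an object of $\mathcal E'$.

Let $\mathfrak T=\operatorname{Spf}A$ be an object of $\mathcal E'$ over an affine scheme. Its morphisms to $\mathfrak V$ are the $\mathfrak S$-morphisms $\mathfrak T\to\mathfrak Y$ lifting $T\to\mathfrak Y$. Such liftings exist by log smoothness. Two of them, $\varphi$ and $\psi$, define a point $\theta\in\mathbf T(T)$ by
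$$\theta(df)=\frac{\psi^*f-\varphi^*f}{p},\qquad \theta(\operatorname{dlog}m)=\frac{\psi^*m/\varphi^*m-1}{p}\pmod p .$$
This construction is additive under composition of pairs.

Suppose that $\operatorname{dlog}m_1,\dots,\operatorname{dlog}m_d$ is a basis of $\omega^1_{\mathfrak Y/\mathfrak S}$. Liftings across a strict square-zero thickening form a torsor under logarithmic derivations ([Ka] 3.9). Applying this modulo successive powers of $p$, we see that
$$\psi\mapsto(\psi^*m_i/\varphi^*m_i)_i$$
is a bijection from the set of liftings onto $G'(A)^d$.

Hence the products $\mathfrak V(r)$ exist, being locally $\mathfrak V\times G'^{dr}$, and $\theta$ identifies their special fibers with $\mathbf C^1\times_{X'}\mathbf T^r$. For $f\in\mathcal J$, we have $\psi^*(f/p)=\varphi^*(f/p)+\theta(df)$ modulo $p$. So the groupoid is that of the stated action, and 3.4 gives the equivalence.

For the second assertion, let $\mathcal R=\bigoplus_{m\in\mathbb Z}\mathcal I^mz^{-m}\subset\mathcal O[z^{\pm1}]$, where $\mathcal I^m=\mathcal O$ for $m\le0$. The surjection
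$$\mathcal R/(z-p)\to\mathcal O[\mathcal I/p]=\mathcal O[\mathcal J/p]$$
becomes bijective after inverting $p$. We check that its source has no $p$-torsion.

Suppose $pa=(z-p)b$, so that $p(a+b)=zb$. The ring $\mathcal R/z=\bigoplus_m\mathcal I^m/\mathcal I^{m+1}$ has no $p$-torsion, so $a+b=zc$ for some $c$. Then $b=pc$ and $a=(z-p)c$, as required.

The surjection is therefore bijective, and $\mathbf C^1=\operatorname{Spec}\mathcal R/(z,p)$. This is $\mathbf C$, because $\mathcal I^m\cap p\mathcal O=p\mathcal I^m$. The two actions agree on the generators $\bar f$ with $f\in\mathcal I$. ∎

**Corollary 8.3.** *If $X\to S$ is strict, quasi-coherent crystals on $\underline{\mathcal E}$ are equivalent to quasi-coherent modules on $[\mathbf C^1/\mathbf T]$. Given $\mathcal I$ as in 8.2, they are equivalent to quasi-coherent modules on $[\mathbf C/\mathbf T]$.*

*Proof.* Combine 5.2, 7.5 and 8.2. ∎

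**Example 8.4.** We show that $\mathfrak B$ need not come from $X'$. Let $\mathfrak S=\operatorname{Spf}\mathbb Z_p$ with the trivial logarithmic structure. Let $X$ be the logarithmic point over $\mathbb F_p$ with monoid
$$Q=\{(a,b)\in\mathbb N^2: p+1\mid a+b\}.$$
Take $J=\emptyset$. Then $Q'=pQ$, and the underlying scheme of $X'$ is $\operatorname{Spec}\mathbb F_p$.

Let $\gamma$ be the class of $q=(1,p)$. The $\mathbb Z_p$-modules $D'$ and $D_\gamma$ have the respective bases
$$\frac{t^{(pa,\,pb)}}{p^m}\quad(a+b=m(p+1)),\qquad\qquad \frac{t^{(1+pa,\,pb)}}{p^m}\quad(a+b=m(p+1)+1),$$
where $a,b,m\ge0$. So $D'/p$ is the Veronese ring $\bigoplus_m\mathbb F_p[y,z]_{m(p+1)}$, and $D_\gamma/p$ is the module $\bigoplus_m\mathbb F_p[y,z]_{m(p+1)+1}$.

This module has generic rank one and needs two generators at the vertex, so it is not flat. By (6.2.1), it is the value of $\mathfrak B_{-\bar q}$ on $\mathfrak D'$. On the other hand, any module obtained by extension of scalars from $\mathcal O_{X'}$ is flat. Thus $\mathfrak B$ is not obtained from any indexed algebra on $X'$.
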